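\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oas}{\mathcal{O}_{a.s.}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Fn}{\widehat{F}_n}
\newcommand{\qn}{\widehat{\xi}_n}

\title{\Large\sc An elementary proof of the Bahadur representation for functions of Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\small\begin{minipage}{12.5cm}
We give a short proof of Coeurjolly's almost sure Bahadur representation for sample quantiles of a non-linear function of a stationary Gaussian sequence. Short, critical and long memory are handled by a single moment inequality. It follows from the Cauchy--Schwarz inequality once every correlation is carried by an independent Gaussian variable of its own. The logarithmic factors in the remainder are reduced to $\log(n)^\delta$ for any $\delta>0$, and regular variation of the correlation function is not needed. We also show that, at one boundary value of the exponent, the published rate must be read as the larger of the two adjacent rates.
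\end{minipage}}
\end{center}

{\renewcommand{\thefootnote}{}\footnotetext{{\it AMS subject classifications:} Primary 62G30; secondary 60G15, 60F15.\\ {\it Key words and phrases:} Bahadur representation, Gaussian subordination, Hermite rank, long memory.}}

\section{Introduction}

The roughness of a signal is often summarized by its Hurst exponent, and estimators of this exponent based on empirical variances can be ruined by a few outliers. \citet{C08a} proposed to use sample quantiles of the filtered signal instead. The analysis of these estimators rests on the main probabilistic result of that paper, its Theorem~2. This theorem approximates a sample quantile of $g(Y(1)),\ldots,g(Y(n))$, where $Y(\cdot)$ is a stationary Gaussian sequence, by a linear statistic, with an explicit almost sure error.

Approximations of this kind go back to \citet{B66}, who obtained the error $n^{-3/4}\log(n)^{3/4}$ for independent observations. The exact rate is due to \citet{K67}. Mixing sequences were studied by \citet{S72}, and linear processes by \citet{HH96} and \citet{W05}. In the Gaussian framework, \citet{C08b} has a shorter argument, modelled on \citet{G71}. It holds in probability and only shows that the error is negligible with respect to the fluctuations of the linear term.

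The almost sure proof of \citet{C08a} goes through two deviation inequalities, each split into three memory regimes. Both use the moment estimates of \citet{BM83} and \citet{T77}, which come from the diagram formula. These estimates are stated for a fixed order and are applied with an order growing like $\log(n)$, so that their uniformity is a further issue.

The objective of this paper is to prove the theorem from scratch, with one moment of fixed order and without distinguishing regimes. Apart from textbook inequalities and the Borel--Cantelli lemma, the proof uses only the covariance formula for Hermite expansions. The uniform representation and the results on estimators in \citet{C08a} are not revisited.

Several ingredients have predecessors. Lemma~\ref{offdiag} is a variant of Lemma~4.5 of \citet{T77}; see \citet{So01} and \citet{BS13} for related bounds. Passing to residue classes to make correlations small, and chaining for the empirical process, are standard in this setting \citep{DT89,CM96}. Lemma~\ref{finner} is a special case of the inequality of \citet{F92}, and its Gaussian consequence (\ref{product}) can also be derived from the H\"older inequality of \citet{CDP15}. Moment and maximal inequalities for general functions of Gaussian sequences have been obtained by \citet{NN20}, \citet{BB25} and \citet{MZ26}, by Malliavin calculus or diagram estimates. Our contribution is the direct proof of Lemma~\ref{offdiag}, and the observation that for indicators it yields at once both terms of the Bahadur remainder.

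Section~\ref{sec-not} fixes the notation, Section~\ref{sec-res} states the results and Section~\ref{sec-proofs} proves them.

\section{Notation and background on Hermite expansions}\label{sec-not}

Throughout, $Y$ is a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$, and $\{Y(i)\}_{i\ge1}$ is a stationary Gaussian sequence of copies of $Y$, with correlation function $\rho$. We fix a measurable function $g$ and $0<p<1$. Let $F$ be the distribution function of $g(Y)$ and $\Fn$ the empirical distribution function of $g(Y(1)),\ldots,g(Y(n))$. The quantile functions are $\xi(x)=\inf\{u:F(u)\ge x\}$ and $\qn(x)=\inf\{u:\Fn(u)\ge x\}$. With $f=F'$, the quantity to be bounded is
\[
R_n=\qn(p)-\xi(p)-\frac{p-\Fn(\xi(p))}{f(\xi(p))}.
\]
We write $U_n=\Oas(v_n)$ if $U_n/v_n$ is bounded with probability one, $u_n\asymp v_n$ if both ratios are bounded, and $\|\cdot\|_q$ for the $L^q(\PP)$ norm.

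Let $h=\sum_{j\ge0}c_jH_j/j!$ be the Hermite expansion of $h\in L^2(d\phi)$. We say that $h$ has rank at least $\tau\ge1$ if $c_0=\dots=c_{\tau-1}=0$. If $(Y,Y_s)$ is a pair of standard Gaussian variables, jointly Gaussian with correlation $s$, then $\E\,h(Y)h(Y_s)=\sum_jc_j^2s^j/j!$. Put
\[
\kappa(h)^2=\E\,h(Y)h(Y_{1/2}).
\]
Comparing the two series term by term, we get for $h$ of rank at least $\tau$
\begin{equation}\label{mehler}
\E\,h(Y)h(Y_s)\le(2s)^\tau\kappa(h)^2,\qquad 0\le s\le 1/2 .
\end{equation}
For a given $\tau$, the dependence is measured by
\[
\rb(i)=\sup_{j\ge i}|\rho(j)|,\qquad \sigma_n^2=\frac1n\sum_{i=0}^{n-1}\rb(i)^\tau .
\]
The sequence $\sigma_n$ is non-increasing, $n\sigma_n^2$ is non-decreasing and at least $1$, and $\rb(n)^\tau\le\sigma_n^2$.

\section{Main results}\label{sec-res}

Set $h_u(t)=\ind_{\{g(t)\le u\}}-F(u)$.

\medskip\noindent
{\bf Assumption $\mathbf{A}(\tau)$:} the point $\xi(p)$ is interior to a compact interval $V$ such that $F$ is $\mathcal C^2$ on $V$ with $f>0$, the set $g^{-1}(V)$ is bounded, and $h_u$ has rank at least $\tau$ for every $u\in V$.

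\begin{remark}\label{remA}
Assumption $\mathbf{A}_4$ of \citet{C08a} requires $f(\xi(p))>0$ and finitely many disjoint open sets $U_l$, one around each root of $g=\xi(p)$, on which $g$ restricts to a $\mathcal C^2$-diffeomorphism $g_l$. These sets are understood to contain all points where $g$ is close to $\xi(p)$; this is used there in the formula for $f$ and in the bound on Hermite coefficients. For small $V$, the set $g^{-1}(V)=\bigcup_lg_l^{-1}(V)$ is then compact, and $F$ equals a constant plus $\sum_l\pm\Phi\circ g_l^{-1}$ on $V$. Hence $\mathbf{A}_4$ implies $\mathbf{A}(\overline\tau_p)$, where $\overline\tau_p$ is the least rank of $h_u$ for $u\in\bigcup_lg(U_l)$.
\end{remark}

\begin{theorem}\label{main}
Suppose that $\mathbf{A}(\tau)$ holds and that $\sigma_n\log(n)\to0$. Then, for every $\delta>0$,
\[
R_n=\Oas\big(b_n\log(n)^\delta\big),\qquad\mbox{where}\quad b_n=\sqrt{\sigma_n/n}+\sigma_n^2 .
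\]
\end{theorem}

Evaluating $b_n$ gives Theorem~2 of \citet{C08a}.

\begin{corollary}\label{cor}
Let $|\rho(i)|\sim L(i)i^{-\alpha}$ with $\alpha>0$ and $L$ slowly varying. Assume $\mathbf{A}_4$, and put $\tau=\overline\tau_p$ and $L_\tau(n)=\sum_{|i|\le n}|\rho(i)|^\tau$. Then $R_n=\Oas(r_n)$, where
\[
r_n=\begin{cases}
n^{-3/4}\log(n)^{3/4}&\mbox{if }\alpha\tau>1,\\
n^{-3/4}\log(n)^{3/4}L_\tau(n)^{3/4}&\mbox{if }\alpha\tau=1,\\
r_{1,n}:=n^{-1/2-\alpha\tau/4}\log(n)^{\tau/4+1/2}L(n)^{\tau/4}&\mbox{if }2/3<\alpha\tau<1,\\
r_{2,n}:=n^{-\alpha\tau}\log(n)^{\tau}L(n)^{\tau}&\mbox{if }\alpha\tau<2/3.
\end{cases}
\]
If $\alpha\tau=2/3$, the result holds with $r_n=\max(r_{1,n},r_{2,n})$. It also holds with $r_n=r_{2,n}$ provided that $L(n)\ge\log(n)^{-\beta}$ for large $n$ and some $0<\beta<4/3$.
\end{corollary}

At $\alpha\tau=2/3$, the original proof works with $\max(r_{1,n},r_{2,n})$, while the original statement displays $r_{2,n}$ for every $L$. The two differ when $L$ tends to zero fast enough, and the displayed rate can then be false. The next result shows that our proviso cannot be removed. It plays no part in the other proofs.

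\begin{proposition}\label{counter}
Let $\beta>4/3$, $g(t)=t$ and $p=1/2$, so that $\tau=1$. There is a stationary Gaussian sequence with $\rho(i)\sim\frac12i^{-2/3}\log(i)^{-\beta}$ for which $R_n/r_{2,n}$ is not bounded in probability, and hence not almost surely bounded.
\end{proposition}

\begin{remark}
For fractional Brownian motion of index $H$, sampled at the integers and passed through a filter of order $\nu$, one has $\rho(i)=\OO(i^{2H-2\nu})$. The function $g=|\cdot|$ satisfies $\mathbf{A}(2)$. Theorem~\ref{main} then gives $R_n=\Oas(n^{-3/4}\log(n)^\delta)$ whenever $\nu>H+1/4$.
\end{remark}

\section{Proofs}\label{sec-proofs}

We fix an even integer $q\ge8$. The letter $\lambda$ stands for positive constants that depend only on $q,\tau,\rho,g,p$ and $V$. Up to Section~\ref{sec-main}, the hypotheses of Theorem~\ref{main} are in force; in particular $\rb(i)\to0$.

\subsection{Sketch of the proof of Theorem~\ref{main}}

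Lemma~\ref{offdiag} bounds products of $h(Y(i))$ over distinct indices. Every power of a centered indicator is an affine function of that indicator, so such products control all moments (Lemma~\ref{moment}). The outcome is that $\Fn-F$ has size $\sigma_n$ at $\xi(p)$, and that its increment over a window of width $\varepsilon$ has size $\sqrt{\varepsilon/n}+\varepsilon\sigma_n$. At $\varepsilon=\sigma_n$ this is $b_n$. Dyadic chaining makes these bounds uniform (Lemma~\ref{maximal}), and it remains to invert $\Fn$.

\subsection{Auxiliary lemmas for the proof of Theorem~\ref{main}}

\begin{lemma}\label{finner}
Let $\psi_1,\ldots,\psi_m$ be functions of finitely many independent random variables, each variable entering at most two of the functions. Then $\E\prod_a|\psi_a|\le\prod_a\|\psi_a\|_2$.
\end{lemma}

\begin{proof}
Let $\E'$ denote integration over one of the variables. At most two factors depend on it, so the Cauchy--Schwarz inequality gives $\E'\prod_a|\psi_a|\le\prod_a(\E'\psi_a^2)^{1/2}$. The new factors have the same $L^2$ norms and satisfy the hypothesis with one variable fewer. Conclude by induction.
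\end{proof}

Choose an integer $D\ge1$ with $q\,\rb(D)\le1/2$.

\begin{lemma}\label{offdiag}
Let $I$ be the intersection of $\{1,\ldots,n\}$ with a residue class modulo $D$. If $h$ has rank at least $\tau$ and $1\le m\le q$, then
\[
\sum_{\substack{i_1<\dots<i_m\\ i_1,\ldots,i_m\in I}}\Big|\E\prod_{a=1}^mh(Y(i_a))\Big|\le\big(\lambda\,n\sigma_n\kappa(h)\big)^m .
\]
\end{lemma}

\begin{proof}
The sum vanishes for $m=1$, so let $m\ge2$. Fix the indices, and put $\rho_{ab}=\rho(i_a-i_b)$ and $s_a=\sum_{b\ne a}|\rho_{ab}|\le1/2$. Take independent standard Gaussian variables $Z_a$ and $G_{ab}$, $a<b$, and define
\[
\widetilde Y_a=\sum_{b>a}\sqrt{|\rho_{ab}|}\,G_{ab}+\sum_{b<a}\mathrm{sgn}(\rho_{ab})\sqrt{|\rho_{ab}|}\,G_{ba}+\sqrt{1-s_a}\,Z_a .
\]
The Gaussian vectors $(\widetilde Y_a)_a$ and $(Y(i_a))_a$ have the same covariance. Let $\psi_a$ be the integral of $h(\widetilde Y_a)$ over $Z_a$, so that $\E\prod_ah(Y(i_a))=\E\prod_a\psi_a$. Resampling $Z_a$ produces a copy of $\widetilde Y_a$ having correlation $s_a$ with it, whence $\E\psi_a^2=\E\,h(Y)h(Y_{s_a})$. The variable $G_{ab}$ enters only $\psi_a$ and $\psi_b$. By Lemma~\ref{finner} and (\ref{mehler}),
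\begin{equation}\label{product}
\Big|\E\prod_{a=1}^mh(Y(i_a))\Big|\le\kappa(h)^m\prod_{a=1}^m(2s_a)^{\tau/2}.
\end{equation}

To sum this bound, introduce the gaps $d_a=i_{a+1}-i_a$ for $1\le a<m$, and set $d_0=d_m=i_1$. Every other index is at distance at least $\min(d_{a-1},d_a)$ from $i_a$. Therefore
\[
s_a^\tau\le q^\tau\big(\rb(d_{a-1})^\tau+\rb(d_a)^\tau\big).
\]
The indices are determined by $(d_1,\ldots,d_m)\in\{1,\ldots,n\}^m$. Regard $d_1,\ldots,d_m$ as independent uniform variables on $\{1,\ldots,n\}$, still with $d_0=d_m$. Then $\E\,\rb(d_a)^\tau\le\sigma_n^2$, and Lemma~\ref{finner} applies a second time:
\[
\sum_{i_1<\dots<i_m}\prod_{a=1}^ms_a^{\tau/2}\le q^{m\tau/2}\,n^m\,\E\prod_{a=1}^m\big(\rb(d_{a-1})^\tau+\rb(d_a)^\tau\big)^{1/2}\le q^{m\tau/2}\,n^m(2\sigma_n^2)^{m/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
Let $A$ be a Borel set, $\mu=\PP(Y\in A)$ and $h=\ind_A-\mu$. If $h$ has rank at least $\tau$, then
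\[
\Big\|\sum_{i=1}^nh(Y(i))\Big\|_q\le\lambda\big(1+\sqrt{n\mu}+n\sigma_n\kappa(h)\big).
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality it suffices to bound the sum over each of the $D$ sets $I$ of Lemma~\ref{offdiag}. Expand its $q$-th power and group equal indices. The $q$-th moment becomes a sum, over the partitions of $\{1,\ldots,q\}$, of
\[
\sum_{i_1,\ldots,i_k\in I\ \mathrm{distinct}}\E\prod_{a=1}^kh(Y(i_a))^{e_a},
\]
where $e_1,\ldots,e_k$ are the sizes of the blocks. Since $h$ takes only the values $1-\mu$ and $-\mu$,
\[
h^e=u_e+v_eh,\qquad u_e=\E\,h(Y)^e,\qquad v_e=(1-\mu)^e-(-\mu)^e .
\]
Here $u_1=0$, $|u_e|\le\mu$ and $|v_e|\le1$. Substitute and multiply out. Consider a term in which $\ell$ blocks contribute a constant $u_e$ and the other $m$ blocks contribute $v_eh$. It vanishes unless those $\ell$ blocks all have size at least two, which forces $2\ell+m\le q$. By Lemma~\ref{offdiag}, its sum over the indices is then bounded in absolute value by
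\[
(n\mu)^\ell\,m!\,\big(\lambda n\sigma_n\kappa(h)\big)^m\le\lambda\big(1+\sqrt{n\mu}+n\sigma_n\kappa(h)\big)^q .
\]
The number of terms depends only on $q$.
\end{proof}

Choose $0<\eta<1$ such that $[p-\eta,p+\eta]$ lies in the interior of $F(V)$. On this interval $\xi(\cdot)$ is the $\mathcal C^2$ inverse of $F$. For $|x|\le\eta$, put
\[
W_n(x)=\sum_{i=1}^nh_{\xi(p+x)}(Y(i))=n\big\{\Fn(\xi(p+x))-p-x\big\}.
\]

\begin{lemma}\label{maximal}
For $N=2^k$ and $0<\varepsilon\le\eta$,
\begin{align}
\Big\|\max_{n\le N}|W_n(0)|\Big\|_q&\le\lambda N\sigma_N,\label{max1}\\
\Big\|\max_{n\le N}\sup_{|x|\le\varepsilon}|W_n(x)-W_n(0)|\Big\|_q&\le\lambda\big(N^{1/4}+\sqrt{N\varepsilon}+N\sigma_N\varepsilon\big).\label{max2}
\end{align}
\end{lemma}

\begin{proof}
We use two facts. The maximum of $M$ variables has $L^q$ norm at most $M^{1/q}$ times the largest of their norms. Also, $n\sigma_n\le2^{-j/2}N\sigma_N$ for $n=N2^{-j}$, because $n\sigma_n^2$ is non-decreasing.

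Lemma~\ref{moment}, with $\mu\le1$ and $\kappa(h)\le1$, gives $\|W_n(0)\|_q\le\lambda n\sigma_n$. Every interval $(0,n]$ with $n\le N$ is a disjoint union of dyadic subintervals of $(0,N]$, at most one of each length $N2^{-j}$, $0\le j\le k$. There are $2^j$ dyadic subintervals of that length. By stationarity, the left side of (\ref{max1}) is at most $\lambda\sum_j2^{j/q}2^{-j/2}N\sigma_N\le\lambda N\sigma_N$.

For (\ref{max2}), let $-\eta\le x<y\le\eta$ and $h=h_{\xi(p+y)}-h_{\xi(p+x)}$. This function has rank at least $\tau$. It equals $\ind_A-\mu$, with $A\subset g^{-1}(V)$ and $\mu=y-x$. On the bounded set $g^{-1}(V)\times g^{-1}(V)$, the density of $(Y,Y_{1/2})$ is at most $\lambda\phi(t)\phi(t')$. Hence
\[
\kappa(h)^2\le\PP(Y\in A,\ Y_{1/2}\in A)\le\lambda\mu^2 .
\]
For a rectangle $B=J\times(x,y]$, write $W(B)=\sum_{i\in J}h(Y(i))$; this is additive in $B$. If $J$ has length $N2^{-j}$ and $y-x=\varepsilon2^{-l}$, Lemma~\ref{moment} gives
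\begin{equation}\label{rect}
\|W(B)\|_q\le\lambda\Big(1+2^{-(j+l)/2}\big(\sqrt{N\varepsilon}+N\sigma_N\varepsilon\big)\Big).
\end{equation}

The function $x\mapsto W_n(x)+nx$ is non-decreasing. Restricting $x$ to multiples of $\varepsilon/N$ therefore changes the supremum in (\ref{max2}) by at most $\varepsilon\le1$. For such an $x>0$, we have $W_n(x)-W_n(0)=W((0,n]\times(0,x])$. This rectangle is a disjoint union of dyadic subrectangles of $(0,N]\times(0,\varepsilon]$, at most one of each shape $N2^{-j}\times\varepsilon2^{-l}$, $0\le j,l\le k$. There are $2^{j+l}$ dyadic subrectangles of that shape. Negative $x$ are treated in the same way. By (\ref{rect}), the left side of (\ref{max2}) is at most
\[
1+\lambda\sum_{j,l=0}^k2^{(j+l)/q}\Big(1+2^{-(j+l)/2}\big(\sqrt{N\varepsilon}+N\sigma_N\varepsilon\big)\Big)\le\lambda\big(N^{2/q}+\sqrt{N\varepsilon}+N\sigma_N\varepsilon\big),
\]
and $2/q\le1/4$.
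\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec-main}

\begin{proof}
We may assume $\delta\le1$, and we take $q>2/\delta$. For $N=2^k$, set
\[
t=k^{\delta/2},\qquad \varepsilon=3t\sigma_N,\qquad \omega=2t^2b_N .
\]
As $k\to+\infty$, we have $\varepsilon\to0$ and $\omega/\varepsilon\le t(N^{-1/4}+\sigma_N)\to0$. Since $N^{1/4}\le\sqrt{N\sigma_N}$, the right side of (\ref{max2}) is at most $\lambda tNb_N$. By Markov's inequality, the bounds
\[
\max_{n\le N}|W_n(0)|\le tN\sigma_N,\qquad \max_{n\le N}\sup_{|x|\le\varepsilon}|W_n(x)-W_n(0)|\le t^2Nb_N
\]
fail with probability at most $\lambda t^{-q}$, which is summable in $k$. Almost surely, they hold for all large $k$.

For such $k$, let $N/2<n\le N$ and $\Delta=\Fn(\xi(p))-p$. Dividing by $n$, we obtain
\[
|\Delta|\le\tfrac23\varepsilon,\qquad \big|\Fn(\xi(p+x))-(p+x+\Delta)\big|\le\omega\quad\mbox{for }|x|\le\varepsilon .
\]
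The points $x_\pm=-\Delta\pm2\omega$ lie in $[-\varepsilon,\varepsilon]$ for large $k$. Thus $\Fn(\xi(p+x_-))<p<\Fn(\xi(p+x_+))$, and so
\[
\xi(p+x_-)\le\qn(p)\le\xi(p+x_+).
\]
By Taylor's formula, both ends equal $\xi(p)-\Delta/f(\xi(p))+\OO(\omega+\varepsilon^2)$. Finally, $\varepsilon^2\le5\omega$ and $\omega\le2k^\delta b_n=\OO(b_n\log(n)^\delta)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
Assumption $\mathbf{A}(\tau)$ holds by Remark~\ref{remA}. We use standard facts on regular variation \citep[Section~1.5]{BGT87}. First, $\rb(i)\sim|\rho(i)|$, so that $n\sigma_n^2\asymp L_\tau(n)$. Next, $L_\tau(n)\ge1$ is bounded if $\alpha\tau>1$, slowly varying if $\alpha\tau=1$, and of order $n^{1-\alpha\tau}L(n)^\tau$ if $\alpha\tau<1$. Hence $\sigma_n\log(n)\to0$, and
\[
b_n\asymp\begin{cases}
n^{-3/4}L_\tau(n)^{1/4}&\mbox{if }\alpha\tau\ge1,\\
n^{-1/2-\alpha\tau/4}L(n)^{\tau/4}+n^{-\alpha\tau}L(n)^\tau&\mbox{if }\alpha\tau<1 .
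\end{cases}
\]
In the last line, the first term dominates for $\alpha\tau>2/3$ and the second for $\alpha\tau<2/3$. Theorem~\ref{main} with $\delta=3/4$ gives every assertion except the last. For the last one, $b_n/r_{2,n}=\OO(\log(n)^{3\beta\tau/4-\tau})$, and we take $\delta=\tau(1-3\beta/4)$.
\end{proof}

\subsection{Proof of Proposition~\ref{counter}}

\begin{proof}
The function $(1+s)^{-2/3}\log(e+s)^{-\beta}$ is convex on $[0,+\infty)$ and decreases from $1$ to $0$. By P\'olya's criterion, it is the correlation function of a stationary standard Gaussian sequence $X(\cdot)$. Let $Y(i)=(X(i)+Z(i))/\sqrt2$, with $Z(\cdot)$ i.i.d.\ standard Gaussian and independent of $X(\cdot)$. Then
\[
r_{2,n}\asymp n^{-2/3}\log(n)^{1-\beta},\qquad \sqrt{\sigma_n/n}\asymp n^{-2/3}\log(n)^{-\beta/4}.
\]
Since $\beta>4/3$, we can choose sequences $r=r(n)$ and $w=w(n)$ with $r_{2,n}=o(r)$, $nr=o(w)$ and $w=o(\sqrt{n\sigma_n})$. It suffices to show that $\liminf\PP(|R_n|\ge r)>0$.

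Write $R_n=\qn(1/2)-T$, where $T=(1/2-\Fn(0))/\phi(0)$ has a symmetric law. As $\rho$ is positive and decreasing, the first Hermite term gives $\E T^2\ge n^{-2}\sum_{i,j\le n}\rho(i-j)\ge\sigma_n^2/2$. Lemma~\ref{moment} gives $\|T\|_4\le\lambda\sigma_n$. For a small $c>0$, let $E_n$ be the event that $c\sigma_n\le T\le\sigma_n/c$ and that at least $cn$ indices $i\le n$ satisfy $Y(i)>0$ and $|X(i)|\le1$. The Paley--Zygmund and Markov inequalities and the ergodic theorem show that $\liminf\PP(E_n)>0$.

Condition on $X(\cdot)$ and on the signs of the $Y(i)$. This fixes $T$ and $E_n$. The $Y(i)$ become independent, and a positive one has density
\[
\sqrt2\,\phi\big(\sqrt2y-X(i)\big)/\Phi(X(i))\le1/\Phi(X(i)),\qquad y>0 .
\]
When $|X(i)|\le1$, this density is bounded above and below on $(0,1)$. Hence, on $E_n$ and for large $n$, $n\Fn(T)$ is conditionally a sum of independent Bernoulli variables with total variance at least $n\sigma_n/\lambda$. By the Berry--Esseen theorem,
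\[
\PP\big(E_n,\ |n\Fn(T)-n/2|\le w\big)\le\lambda(w+1)/\sqrt{n\sigma_n}\to0 .
\]
Let $M$ count the indices $i\le n$ with $Y(i)\in(T-r,T+r]$. On $E_n$ we have $T>r$ for large $n$, so
\[
\E(M\ind_{E_n})\le2r\sum_{i=1}^n\E\big(\ind_{\{Y(i)>0\}}/\Phi(X(i))\big)=2nr ,
\]
and therefore $\PP(E_n,\ M>w)\to0$. If $|R_n|<r$, then $\Fn(T-r)<1/2\le\Fn(T+r)$, which implies $|n\Fn(T)-n/2|\le M$. Thus $\PP(E_n,\ |R_n|<r)\to0$, as required.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem[Bahadur(1966)]{B66} Bahadur, R.~R. (1966). A note on quantiles in large samples. {\it Ann. Math. Statist.} {\bf 37}, 577--580.

\bibitem[Bardet and Surgailis(2013)]{BS13} Bardet, J.-M. and Surgailis, D. (2013). Moment bounds and central limit theorems for Gaussian subordinated arrays. {\it J. Multivariate Anal.} {\bf 114}, 457--473.

\bibitem[Ben Hariz and Bouzebda(2025)]{BB25} Ben Hariz, S. and Bouzebda, S. (2025). Rates for the SLLN for long-memory and heavy-tailed processes. As cited in Milesis and Zheng (2026).

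\bibitem[Bingham et~al.(1987)]{BGT87} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). {\it Regular Variation}. Cambridge University Press.

\bibitem[Breuer and Major(1983)]{BM83} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem[Chen et~al.(2015)]{CDP15} Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\it Adv. Math.} {\bf 280}, 643--689.

\bibitem[Coeurjolly(2008a)]{C08a} Coeurjolly, J.-F. (2008a). Hurst exponent estimation of locally self-similar Gaussian processes using sample quantiles. {\it Ann. Statist.} {\bf 36}, 1404--1434. arXiv:math/0506290.

\bibitem[Coeurjolly(2008b)]{C08b} Coeurjolly, J.-F. (2008b). Bahadur representation of sample quantiles for functional of Gaussian dependent sequences under a minimal assumption. {\it Statist. Probab. Lett.} {\bf 78}. arXiv:math/0702440.

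\bibitem[Cs\"org\H{o} and Mielniczuk(1996)]{CM96} Cs\"org\H{o}, S. and Mielniczuk, J. (1996). The empirical process of a short-range dependent stationary sequence under Gaussian subordination. {\it Probab. Theory Related Fields} {\bf 104}, 15--25.

\bibitem[Dehling and Taqqu(1989)]{DT89} Dehling, H. and Taqqu, M.~S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. {\it Ann. Statist.} {\bf 17}, 1767--1783.

\bibitem[Finner(1992)]{F92} Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. {\it Ann. Probab.} {\bf 20}, 1893--1901.

\bibitem[Ghosh(1971)]{G71} Ghosh, J.~K. (1971). A new proof of the Bahadur representation of quantiles and an application. {\it Ann. Math. Statist.} {\bf 42}, 1957--1961.

\bibitem[Ho and Hsing(1996)]{HH96} Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. {\it Ann. Statist.} {\bf 24}, 992--1024.

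\bibitem[Kiefer(1967)]{K67} Kiefer, J. (1967). On Bahadur's representation of sample quantiles. {\it Ann. Math. Statist.} {\bf 38}, 1323--1342.

\bibitem[Milesis and Zheng(2026)]{MZ26} Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.

\bibitem[Nourdin and Nualart(2020)]{NN20} Nourdin, I. and Nualart, D. (2020). The functional Breuer--Major theorem. {\it Probab. Theory Related Fields} {\bf 176}, 203--218.

\bibitem[Sen(1972)]{S72} Sen, P.~K. (1972). On the Bahadur representation of sample quantiles for sequences of $\phi$-mixing random variables. {\it J. Multivariate Anal.} {\bf 2}, 77--95.

\bibitem[Soulier(2001)]{So01} Soulier, P. (2001). Moment bounds and central limit theorem for functions of Gaussian vectors. {\it Statist. Probab. Lett.} {\bf 54}, 193--203.

\bibitem[Taqqu(1977)]{T77} Taqqu, M.~S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. {\it Z. Wahrsch. Verw. Gebiete} {\bf 40}, 203--238.

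\bibitem[Wu(2005)]{W05} Wu, W.~B. (2005). On the Bahadur representation of sample quantiles for dependent sequences. {\it Ann. Statist.} {\bf 33}, 1934--1963.

\end{thebibliography}}

\end{document}
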